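\documentclass{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ev}{\mathrm{ev}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Reducedness of commuting schemes]
{Reducedness of commuting schemes and of Quot schemes of few points}
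\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C_n^d$ be the scheme of $d$-tuples of commuting $n\times n$ matrices over an algebraically closed field $K$. We determine the first size at which it has nilpotents. If $K$ has characteristic zero, then $C_n^d$ is reduced for $n\le4$ and all $d$; in particular, the commutator ideal of three $4\times4$ matrices is prime. In every characteristic, $C_n^d$ is non-reduced for $n\ge5$ and $d\ge5$, and for $n=5$ we write down a nilpotent $6\times6$ determinant. Non-reducedness was previously known for $n\ge8$. As a consequence, on a smooth complex variety of dimension at least five, the Quot scheme of $n$ points of a vector bundle of rank at least two is reduced if and only if $n\le4$.
\end{abstract}

\maketitle

\section{Introduction}

Let $n,d\geq1$, and let $M_n$ be the algebra of $n\times n$ matrices over an algebraically closed field $K$. The \emph{commuting scheme} $C_n^d$ is the closed subscheme of $M_n^d$ defined by the entries of
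$$X_iX_j-X_jX_i,\qquad 1\le i<j\le d.$$
Up to smooth maps, it is a local model for the Quot schemes of $n$ points on smooth varieties of dimension $d$.

The underlying variety is irreducible for $d=2$ by \cite{MT}, and for $d\ge4$ it is irreducible exactly when $n\le3$ (\cite{Ge}, \cite{Gu}). It is harder to decide whether the commutators generate a radical ideal; see \cite{Je} for problems of this kind. For pairs this was checked by computer up to $n=4$ (see \cite{Hr}), and a recent preprint of Sempliner and Yang \cite{SY} shows that $C_n^2$ is normal and Cohen--Macaulay. For $n=2$ and any $d$ the ideal is determinantal (see \cite{Ng}). The result closest to ours is due to Jelisiejew and \v Sivic.

\begin{theorem}[{\cite{JS}}]\label{thmJS}
Suppose that $\operatorname{char}K=0$.

1) If $n\le7$, then $C_n^d$ is generically reduced for every $d$.

2) If $n\ge8$ and $d\ge4$, then $C_n^d$ has a generically non-reduced component.
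\end{theorem}

This leaves open the question of which sizes $n$ give a reduced scheme for every $d$. For $n\le7$, nilpotents can only come from embedded components, which cannot be seen at the general point of any irreducible component. The following results answer the question.

\begin{theorem}\label{thmA}
Let $K$ have any characteristic. If $n\ge5$ and $d\ge5$, then $C_n^d$ is not reduced. More precisely, for $n=5$ let $D$ be the $6\times6$ determinant whose rows list the entries of the upper right $2\times3$ blocks of
$$X_1,\ X_2,\ X_3,\ X_4,\ X_5,\ X_1^2.$$
Then $D$ is a non-zero nilpotent element of $K[C_5^d]$.
\end{theorem}

\begin{theorem}\label{thmB}
If $\operatorname{char}K=0$, then $C_4^3$ is reduced and irreducible.
\end{theorem}

\begin{theorem}\label{thmC}
If $\operatorname{char}K=0$ and $n\le4$, then $C_n^d$ is reduced for every $d$.
\end{theorem}

\begin{corollary}\label{corA}
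Suppose that $\operatorname{char}K=0$ and $d\ge5$. Then $C_n^d$ is reduced if and only if $n\le4$. For $n=5,6,7$ it has embedded components.
\end{corollary}

\begin{corollary}\label{corB}
Let $\mathcal E$ be a vector bundle of rank $r$ on a smooth quasi-projective variety of dimension $d$, and let $\Quot_n(\mathcal E)$ be the scheme of its quotients of length $n$.

1) If $\operatorname{char}K=0$ and $n\le4$, then $\Quot_n(\mathcal E)$ is reduced.

2) If $n\ge5$, $d\ge5$ and $r\ge2$, then $\Quot_n(\mathcal E)$ is not reduced.
\end{corollary}

No computer calculation is used. The proof of Theorem \ref{thmA} is elementary. It finds inside $C_5^5$ the scheme defined by the corner minors of a $3\times3$ matrix, whose non-reducedness is known from Diaconis, Eisenbud and Sturmfels \cite{DES}.

Most of the work goes into Theorem \ref{thmB}. We adjoin the structure constants of an algebra of rank four containing the three matrices, and recover $K[C_4^3]$ as a ring of invariants, in the spirit of Procesi's embedding theorem \cite{Pr2}. The enlarged ring is controlled by harmonic (traceless) tensors and by the known correspondence between quartic algebras and pencils of conics (\cite{WY}, \cite{Ka}, \cite{Bh}). The passage to arbitrary $d$ uses arguments with the Casimir operator that go back to Kostant \cite{Kos}.

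Section 2 fixes notation and collects some invariant theory. Theorem \ref{thmA} is proved in Section 3, which needs only Lemma \ref{pad} from Section 2. In Section 4 we deduce Theorem \ref{thmB} from the key Lemma \ref{key}, and that lemma is proved in Section 5. Section 6 contains the proofs of Theorem \ref{thmC} and of the corollaries.

\section{Preliminaries}

The following standard lemma compares different sizes.

\begin{lemma}\label{pad}
Let $X$ be a $K$-point of $C_n^d$, and let $t\in K^d$ be such that $t_1$ is not an eigenvalue of $X_1$. Then $C_n^d$ is reduced at $X$ if and only if $C_{n+1}^d$ is reduced at $X\oplus t$.
\end{lemma}

\begin{proof}
It suffices to see that $(g,X,t)\mapsto g(X\oplus t)g^{-1}$ is smooth on the open subset of $GL_{n+1}\times C_n^d\times K^d$ where $\det(X_1-t_1)\ne0$. We use the lifting criterion over Artinian local rings. The factorization of the characteristic polynomial of the first matrix into two coprime factors lifts by Hensel's lemma. It gives a decomposition into free summands of ranks $n$ and $1$ which all the matrices preserve, and bases of these summands lift.
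\end{proof}

From now on, except in Section 3 and in the proof of Corollary \ref{corB}, we assume that $\operatorname{char}K=0$. Set $V=K^4$, $G=GL(V)$, $\g=\mathfrak{sl}_4$ and $R_d=K[C_4^d]$. Write $\bar X=X-\frac14\tr X$. The entries of the $\bar X_i$ generate a subring $R_d^0$, which is the coordinate ring of the scheme of commuting tuples in $\g$, and $R_d$ is the polynomial ring over $R_d^0$ in the $\tr X_i$. The group $GL_d$ acts by linear substitutions of the $X_i$. The natural map $R_d\to R_{d+1}$ is injective, since it is split by $X_{d+1}\mapsto0$. We identify $\g^*$ with the space of linear forms on $M_4$ that vanish at the identity.

We let $G$ act on functions by $(g\cdot f)(X)=f(g^{t}X(g^{t})^{-1})$, so that the coordinate $x_{ij}$ has weight $\varepsilon_i-\varepsilon_j$. A dominant weight $\lambda$ with $\sum\lambda_i=0$ is called \emph{small} if $\lambda_1\le1$ or $\lambda_4\ge-1$.

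For $a=1,2,3$, the \emph{$a$-th corner} of a matrix is its upper right $a\times(4-a)$ block, and $|\lambda|_a=\lambda_1+\dots+\lambda_a$. A homogeneous polynomial of degree $r$ and weight $\lambda$ satisfies $|\lambda|_a\le r$, with equality if and only if it involves only the $a$-th corners. We call $r-|\lambda|_2$ its \emph{defect}. Let $\g=\g_{-1}\oplus\g_0\oplus\g_1$ be the grading by $2\times2$ blocks, $\g_1$ being the second corner, and write $\bar X_i=C_i+L_i+B_i$ accordingly. An element of $R_d^0$ of defect one is then linear in the $L_i$, with coefficients polynomial in the $B_i$.

\begin{definition}
Let $P^d$ be the set of simultaneously diagonalizable $d$-tuples, and $\Sigma^d$ the set of $d$-tuples that can be conjugated into $K\cdot1+\g_1$. Let $\n_d\subset R_d^0$ be the ideal of elements vanishing on $P^d\cup\Sigma^d$.
\end{definition}

\begin{lemma}\label{PS}
1) {\rm(\cite{GS})} The set $P^3$ is dense in $C_4^3$.

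2) A highest weight vector in $R_d^0$ of positive defect vanishes on $\Sigma^d$.
\end{lemma}

\begin{proof}
For 2), such a vector vanishes on $(K\cdot1+\g_1)^d$ and is invariant under conjugation by lower unitriangular matrices. These conjugates are dense in $\Sigma^d$.
\end{proof}

There are $r^2$ maps $(V\otimes V^*)^{\otimes(r-1)}\to(V\otimes V^*)^{\otimes r}$ which insert the invariant tensor into one factor $V$ and one factor $V^*$. The quotient by their images is isomorphic to the space of harmonic tensors. We need the classical fact (\cite{We}, \cite{Ko}) that
\begin{equation}\label{harm}
\text{the positive entries of each highest weight of this quotient add up to $r$.}
\end{equation}
When $(V\otimes V^*)^{\otimes r}$ is viewed as the space of multilinear functions of $r$ matrices, an insertion produces a trace or an entry of the product of two of the matrices.

\begin{lemma}\label{corner}
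Let $H$ be a graded $G$-stable complement in $K[\g^d]$ to the ideal generated by the entries of all $X_iX_j$, $1\le i,j\le d$. A highest weight vector in $H$ of weight $\lambda$, where $\lambda_a\ge0\ge\lambda_{a+1}$, is a polynomial in the $a$-th corners.
\end{lemma}

\begin{proof}
The part of $H$ of degree $r$ is a quotient of a sum of copies of the module in \eqref{harm}, so $|\lambda|_a=r$.
\end{proof}

We view $\bigwedge^k\g^*$ as a space of alternating forms on $M_4$. The forms
$$\omega=x_{13}\wedge x_{14}\wedge x_{24},\qquad \Delta=x_{23}\wedge\omega$$
are highest weight vectors, of weights $\kappa=(2,1,-1,-2)$ and $\delta=(2,2,-2,-2)$. The next lemma is a case of Kostant's description of the span of the abelian subalgebras \cite{Kos}.

\begin{lemma}\label{kostant}
Let $f\in\bigwedge^k\g^*$ be a highest weight vector with $f(X_1,\dots,X_k)\ne0$ in $R_k$. Then $k\le4$. If $k=4$, then $f\in K\Delta$. If $k\le3$, then $f\in K\omega$ or the weight of $f$ is small.
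\end{lemma}

\begin{proof}
Alternation over commuting traceless matrices kills all insertions. By \eqref{harm}, the form $f$ involves only the coordinates of one corner. By the skew Cauchy formula, it is a multiple of the wedge of the $x_{ij}$ over a Young diagram placed at the upper right of that corner. The diagrams $(2,1)$ and $(2,2)$ give $\omega$ and $\Delta$. Every other diagram that fits lies in a single row or a single column, and gives a small weight.
\end{proof}

\begin{lemma}\label{small}
A highest weight vector in $R_d$ of small weight which vanishes on $P^d$ is zero.
\end{lemma}

\begin{proof}
The irreducible modules of small highest weight are the constituents of $V^{\otimes4}\otimes\det^{-1}$ and their duals, and transposition of the $X_i$ exchanges these two classes. A counterexample would therefore give a non-zero $SL(V)$-invariant function $h(X;w_1,\dots,w_4)$, linear in each $w_i\in V$, whose coefficients lie in $R_d$ and vanish on $P^d$.

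By the first fundamental theorem \cite{Pr1} and complete reducibility, $h$ is a combination of determinants $\det(m_1(X)w_1,\dots,m_4(X)w_4)$, with monomials $m_i$, multiplied by traces of monomials. The traces can be removed using
$$\tr(Y)\det(w_1,\dots,w_4)=\sum_i\det(w_1,\dots,Yw_i,\dots,w_4).$$
Thus $h=\sum c_{m_1,\dots,m_4}\det(m_1(X)w_1,\dots,m_4(X)w_4)$, summed over quadruples of commutative monomials. Evaluating at the standard basis, and at diagonal matrices with joint eigenvalues $p_1,\dots,p_4\in K^d$, gives $\sum c_{m_1,\dots,m_4}m_1(p_1)\cdots m_4(p_4)=0$. Hence all coefficients vanish.
\end{proof}

\section{Proof of Theorem \ref{thmA}}

In this section the characteristic is arbitrary. We show that $D$ vanishes at all points over $K$, but not at a certain point over an Artinian ring.

\begin{lemma}\label{dim7}
Let $A\subset M_5$ be a commutative unital subalgebra of dimension at least $7$. Then $A$ has a maximal ideal whose square is zero.
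\end{lemma}

\begin{proof}
Suppose not. For general $v\in K^5$, the number $k=\dim Av$ is as large as possible, and $\mathfrak m^2v\ne0$ for each maximal ideal $\mathfrak m$. Let $a_1v,\dots,a_kv$ be a basis of $Av$. If $a\in A$ kills $v$, then $aw\in Av$ for all $w$. Otherwise the $k+1$ vectors $a_i(v+tw)$ and $a(v+tw)=t\,aw$ would be independent for general $t$. So the annihilator of $v$ embeds in $\Hom_A(K^5/Av,Av)$. Using a composition series of $K^5/Av$, we get
$$\dim A\le k+(5-k)s,$$
where $s$ is the largest dimension of a joint eigenspace $N$ of $A$ in $Av$.

Let $\mathfrak m$ be the annihilator of $N$. Since $\mathfrak m^2v\ne0$, we have $N\ne Av$. For the same reason, if $s=k-1$ then $\mathfrak m$ does not kill the line $Av/N$. In that case $N$ is a direct summand of the cyclic module $Av$, and so $s=1$. Thus $s\le\max(k-2,1)$. For each $k\le5$ this gives $\dim A\le6$, a contradiction.
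\end{proof}

Let $E_{ij}$ denote the matrix units.

\begin{proposition}\label{point}
Let $d\ge5$. The image of $D$ in the local ring of $C_5^d$ at the point $(E_{13},0,0,E_{24},E_{25},0,\dots,0)$ is not zero.
\end{proposition}

\begin{proof}
Let $T$ be the quotient of $K[t_{ij}\mid 1\le i,j\le3]$ by all monomials of degree four and by the corner minors $t_{11}t_{ij}-t_{i1}t_{1j}$, $i,j\in\{2,3\}$. This is an Artinian local ring. Put
\begin{align*}
X_1&=E_{13}+t_{11}E_{21}+t_{12}E_{34}+t_{13}E_{35},\\
X_i&=t_{i1}E_{23}+t_{i2}E_{14}+t_{i3}E_{15}\qquad(i=2,3),\\
X_4&=E_{24},\qquad X_5=E_{25},\qquad X_i=0\quad(i>5).
\end{align*}
For $i=2,3$ we have
$$X_1X_i=t_{11}(t_{i2}E_{24}+t_{i3}E_{25}),\qquad X_iX_1=t_{i1}(t_{12}E_{24}+t_{13}E_{25}),$$
and these agree over $T$. All other products of two different $X_i$ are zero. We have therefore defined a $T$-point of $C_5^d$ which reduces to the given point. Since
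$$X_1^2=t_{11}E_{23}+t_{12}E_{14}+t_{13}E_{15},$$
the value of $D$ at this point is $\pm\det(t_{ij})$.

Consider the linear form on $K[t_{ij}]$ which takes the value $1$ on
$$t_{11}t_{22}t_{33},\qquad t_{12}t_{21}t_{33},\qquad t_{13}t_{22}t_{31}$$
and $0$ on all other monomials. The only products of a monomial and a corner minor that involve these three are $t_{33}(t_{11}t_{22}-t_{21}t_{12})$ and $t_{22}(t_{11}t_{33}-t_{31}t_{13})$, and the form kills both. So it descends to $T$. Its value on $\det(t_{ij})$ is $1-1-1=-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Suppose that $D(X)\ne0$ at a $K$-point $X$ of $C_5^d$. The upper right block of the identity is zero, so $1,X_1,\dots,X_5,X_1^2$ are linearly independent. By Lemma \ref{dim7}, $(X_1-c)^2=0$ for some $c\in K$, which contradicts this independence. Hence $D$ is nilpotent, and it is non-zero by Proposition \ref{point}. Lemma \ref{pad} now gives the assertion for all $n\ge5$.
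\end{proof}

\section{Proof of Theorem \ref{thmB}}

We first prove some identities for commuting $4\times4$ matrices. We then use them to identify $R_3$ with a ring of invariants, which is shown to be a domain with the help of Lemma \ref{key}. The proof of that lemma is postponed to Section 5.

\begin{lemma}\label{defect}
An element of $\n_d$ of defect one is zero.
\end{lemma}

\begin{proof}
These elements form a $GL_d$-module. By the Cauchy formula, the $GL_d$-types with at least five rows lie in the ideal generated by the values of $\bigwedge^5\g^*$, which is zero by Lemma \ref{kostant}. A highest weight vector for $GL_d$ therefore involves only $X_1,\dots,X_4$, and we may assume that $d=4$.

Let $S=K[\g_1^4]$. The part $N$ of $R_4^0$ of defect one is the $S$-module generated by the coordinates of $L_1,\dots,L_4$, subject to
\begin{equation}\label{spencer}
[L_i,B_j]-[L_j,B_i]=0,\qquad i<j.
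\end{equation}
We have $\g_0=\mathfrak s\oplus Kh$, where $h$ acts on $\g_1$ as the identity and $\mathfrak s=\mathfrak{sl}_2\oplus\mathfrak{sl}_2$ acts as the orthogonal Lie algebra of the quadratic form $\det$. Write $L_i=L_i'+t_ih$ with $L_i'\in\mathfrak s$. Then $N'=N/\sum St_i$ is presented by the $24\times24$ matrix of linear forms that describes the map
$$\varphi_B:\mathfrak s^4\to\g_1^6,\qquad (L_i')\mapsto([L_i',B_j]-[L_j',B_i])_{i<j}.$$

\emph{Step 1.} We claim that $N'$ is a torsion-free module over $S/(\Delta)$, where $\Delta$ stands for the irreducible quartic $\Delta(B_1,\dots,B_4)$.

If the $B_i$ form a basis and $\varphi_B(L')=0$, then $\langle[L'_i,B_j],B_k\rangle$ is symmetric in $i,j$ and skew in $j,k$, hence zero. (This is the usual argument for the Levi-Civita connection.) So $\varphi_B$ is bijective wherever $\Delta\ne0$, and $\det\varphi_B$ is a non-zero multiple of $\Delta^6$. It follows that $N'$ has projective dimension one, and that its only associated prime is $(\Delta)$.

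Up to $GL_4$, a point $B$ of rank three is $(B_1,B_2,B_3,0)$. The equations $\varphi_B(L')=0$ then say that $L_4'$ kills a hyperplane, so that $L_4'=0$, and they impose $12$ conditions on the $18$ coordinates of $L'_1,L'_2,L'_3$. These conditions are independent, as one sees by completing $B_1,B_2,B_3$ to a basis. So $\varphi_B$ has corank $6$. Over the valuation ring $S_{(\Delta)}$ it thus has six non-unit elementary divisors with product $\Delta^6$. Each of them is $\Delta$, and the claim follows.

\emph{Step 2.} Let $B_1,B_2,B_3\in\g_1$ be independent. A tangent vector at $(B_1,B_2,B_3)$ to the scheme of traceless commuting triples is a triple $(C_i+L_i+B_i')$ satisfying \eqref{spencer} and $[C_i,B_j]=[C_j,B_i]$. By Step 1 the map $\g_0^3\to\g_1^3$ in \eqref{spencer} is onto, so its kernel has dimension $9$. Up to sign, the conditions on the $C_i$ are given by the transpose of this map for the trace form, so they force $C_i=0$. The tangent space therefore has dimension $12+9=21$.

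The closure of the traceless part of $P^3$ has dimension $21$ and contains our point by Lemma \ref{PS}. Hence every solution of \eqref{spencer} with $i,j\le3$ is tangent to it.

\emph{Step 3.} Let $f\in N\cap\n_4$. Its differential at $B$ in the direction $L$ is $f(B;L)$. By Step 2, this is zero for $L\in\ker\varphi_B$ whenever $B$ has rank three. By Step 1, the image of $f$ in $N'$ is zero, so $f=\sum p_i(B)t_i$.

Now $f$ also vanishes on $\Sigma^4$. Conjugating $B$ infinitesimally by $c\in\g_{-1}$ gives $L_i=[c,B_i]$ and $t_i=-\tr(cB_i)$. When the $B_i$ form a basis, these $t_i$ are arbitrary. Hence all $p_i$ are zero.
\end{proof}

\begin{lemma}\label{ident}
Commuting traceless $4\times4$ matrices $Y,Y_0,Y_1,\dots$ over any commutative $K$-algebra satisfy
\begin{gather}
\omega(YY_1,Y_2,Y_3)+\omega(Y_1,YY_2,Y_3)+\omega(Y_1,Y_2,YY_3)=0,\label{id1}\\
\Delta(YY_1,Y_2,Y_3,Y_4)=0,\label{id2}\\
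\sum_{i=0}^3(-1)^i\tr(YY_i)\,\omega(Y_0,\dots,\widehat{Y_i},\dots,Y_3)=0.\label{id3}
\end{gather}
\end{lemma}

\begin{proof}
The left sides of \eqref{id1} and \eqref{id2} have defect one, so it is enough to check them on $\Sigma^d$ and $P^d$. On $\Sigma^d$ the products $YY_i$ are zero. On $P^d$ all the matrices lie in a Cartan subalgebra $\mathfrak t$ of $\g$, and their products lie in $K\oplus\mathfrak t$. Since $\dim\mathfrak t=3$, we get \eqref{id2}. The left side of \eqref{id1} is $\omega(Y_1,Y_2,Y_3)$ times the trace of $Y'\mapsto\overline{YY'}$ on $\mathfrak t$, which is $\frac34\tr Y=0$.

For \eqref{id3}, replace $Y$ in \eqref{id1} by $YY_0-\frac14\tr(YY_0)$ and alternate over $Y_0,\dots,Y_3$. The terms containing $YY_0Y_i$ cancel, and what remains is a non-zero multiple of \eqref{id3}.
\end{proof}

\begin{lemma}\label{kappa}
A highest weight vector in $R_d$ of weight $\kappa$ and degree at most four which vanishes on $P^d$ is zero.
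\end{lemma}

\begin{proof}
Expanding in the $\tr X_i$, we may assume that it is a homogeneous element of $R_d^0$. As $|\kappa|_2=3$, its degree is three or four. In degree four, apply Lemma \ref{PS} 2) and Lemma \ref{defect}. In degree three it is a cubic form in the $B_i$. By Lemma \ref{PS} 1), this form vanishes whenever at most three of the $B_i$ are non-zero, so it is zero.
\end{proof}

Let $\Gamma\subset R_3$ be the subalgebra generated by the traces of the monomials in $X_1,X_2,X_3$, and let $\cA=\Gamma[X_1,X_2,X_3]\subset M_4(R_3)$.

\begin{lemma}\label{wedge}
Let $k\geq0$, and let $E\in R_3\otimes\bigwedge^kM_4$ be a $\Gamma$-linear combination of elements $Y_1\wedge\dots\wedge Y_k$ with $Y_i\in\cA$. If $E$ vanishes on $P^3$, then $E=0$.
\end{lemma}

\begin{proof}
Pairing with $E$ is a $G$-map to $R_3$ from
$$\textstyle\bigwedge^kM_4^*=\bigwedge^k\g^*\oplus\bigl(\tr\wedge\bigwedge^{k-1}\g^*\bigr).$$
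It suffices to show that it kills highest weight vectors in the two summands. The image of such a vector vanishes on $P^3$, and is a $\Gamma$-linear combination of values on $\cA$ of a highest weight vector $f$ of $\bigwedge\g^*$. By Lemmas \ref{kostant} and \ref{small}, only $f=\Delta$ and $f=\omega$ need to be considered.

The $\Gamma$-module $\cA$ is spanned by $1,\bar X_1,\bar X_2,\bar X_3$ and the products of two of its traceless elements. By \eqref{id2}, the form $\Delta$ is identically zero on $\cA$.

For $f=\omega$, put $\Phi=\tr\wedge\,\omega$, so that $\Phi(1,Y_1,Y_2,Y_3)=4\omega(Y_1,Y_2,Y_3)$. We claim that on $\cA$
$$\tr(Y)\,\Phi(Y_0,\dots,Y_3)=\sum_{i=0}^3\Phi(Y_0,\dots,YY_i,\dots,Y_3).$$
Both sides are multilinear, and alternating in the $Y_i$, so each argument may be taken to be $1$ or traceless. The case $Y=1$ is clear. For traceless $Y$, the claim is \eqref{id1} if exactly one $Y_i$ equals $1$, and \eqref{id3} if none does.

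It follows that any $\Gamma$-linear combination of values of $\omega$ on $\cA$ is the image of an element $\xi\in\bigwedge^4K[x_1,x_2,x_3]$ under
$$m_0\wedge\dots\wedge m_3\mapsto\Phi(m_0(X),\dots,m_3(X)).$$
Take a triple with joint eigenvalues $p_j$ and corresponding rank one projections $e_j$. There the displayed function equals $\det(m_i(p_j))\,\Phi(e_1,\dots,e_4)$. The second factor is non-zero for general $e_j$, because $\omega$ does not vanish on $P^3$, by Lemma \ref{PS} 1). So vanishing on $P^3$ forces $\xi=0$.
\end{proof}

We now adjoin structure constants. Fix a four-dimensional vector space $Z$.

\begin{definition}
Let $\cZ_d$ be the closed subscheme of
$$\mathbb A=\Hom(Z\otimes Z,Z)\times Z\times\Hom(Z,M_4)\times Z^d$$
consisting of the points $(m,e,\rho,z_1,\dots,z_d)$ such that
\begin{enumerate}
\item[(a)] $m$ is a commutative and associative multiplication with unit $e$;
\item[(b)] $\rho$ is a unital algebra homomorphism, and $\tr\rho(z)=\tau(z)$, where $\tau(z)$ is the trace of multiplication by $z$ on $Z$.
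\end{enumerate}
A $K$-point is \emph{regular} if $(Z,m)\cong K^4$ and $\rho$ is injective.
\end{definition}

The formula $X_i=\rho(z_i)$ defines a morphism $\cZ_d\to C_4^d$ which maps the set of regular points onto $P^d$.

\begin{proposition}\label{inv}
The induced map $R_d\to K[\cZ_d]^{GL(Z)}$ is surjective for every $d$, and bijective for $d=3$.
\end{proposition}

\begin{proof}
We use the graphical form of the two fundamental theorems for mixed tensors (\cite{We}, \cite{Pr1}). Consider finite graphs with vertices $m$ (two ordered inputs and one output), $e$ and $z_i$ (one output), and $\rho_{ab}$ (one input), whose edges match the outputs with the inputs. Let $\cG$ be the vector space on their isomorphism classes. Contraction along the edges maps $\cG$ onto $K[\mathbb A]^{GL(Z)}$. The kernel is spanned by the alternating sums obtained from a graph by cutting five edges and permuting their heads. By complete reducibility, $\cG$ maps onto $K[\cZ_d]^{GL(Z)}$. The kernel of this map is spanned by the same sums, together with the contractions of the equations (a), (b) against graphs with free ends.

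Every vertex has at most one output. So a connected graph is either a tree directed towards a single vertex $\rho_{ab}$, or has no such vertex and contains a unique cycle. Let $w$ be the monomial that records its vertices $z_i$. Define its evaluation in $R_d$ to be $w(X)_{ab}$ in the first case and $\tr w(X)$ in the second. Extending multiplicatively to disjoint unions gives a surjection $\ev:\cG\to R_d$. By (a) and (b), the map $\cG\to K[\cZ_d]^{GL(Z)}$ is $\ev$ followed by the map in the proposition. This proves surjectivity.

For injectivity we must show that $\ev$ kills the kernel described above. It kills the contractions of (a) and (b), because it depends only on the vertices $z_i$ and $\rho_{ab}$ in each component, and $\tr1=4=\dim Z$.

Now let $d=3$ and cut five edges of a graph. If some connected piece has two free inputs, interchanging them does not change $\ev$, so the alternating sum evaluates to zero. Otherwise there is an integer $k$ such that the pieces with free ends are the following:
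\begin{itemize}
\item $k$ pieces with a free output only, each giving a monomial in the $X_i$;
\item $5-k$ pieces with a free input and a free output, each giving multiplication by a monomial;
\item $k$ pieces with a free input only, giving $R_3$-linear forms $\psi_1,\dots,\psi_k$ on $M_4(R_3)$ of the shape $Y\mapsto(w(X)Y)_{ab}$ or $Y\mapsto\tr(w(X)Y)$.
\end{itemize}
After reconnection, each piece of the second kind lies either on a chain from the first kind to the third, or on a cycle, which contributes a trace. Apart from a factor coming from the closed pieces, the sum therefore evaluates to $\langle\psi_1\wedge\dots\wedge\psi_k,E\rangle$. Here $E$ is a $\Gamma$-linear combination of wedges of monomials and does not depend on the $\psi_j$.

Replacing the pieces of the third kind by single vertices $\rho_{ab}$, we see that each coordinate of $E$ is itself the evaluation of an alternating sum over five edges. So $E$ vanishes on the image of $\cZ_3$, which contains $P^3$. By Lemma \ref{wedge}, $E=0$.
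\end{proof}

Next we fix the unit and the trace. Write $Z=Ke\oplus F$ with $\dim F=3$, and consider commutative multiplications with unit $e$ for which $\tau$ vanishes on $F$. They have the form
$$xy=\beta(x,y)e+\mu(x,y),\qquad x,y\in F,$$
where $\mu$ lies in the space $M$ of maps $S^2F\to F$ with $\tr\mu(x,\cdot)=0$ for all $x$. Let $W=S^2F^*$. Both $M$ and $\bigwedge^2W$ are isomorphic to the irreducible $SL(F)$-module $S_{(3,1)}F^*$, and we identify them. Finally, let $\cQ\subset S^2\g^*$ be the irreducible $G$-module generated by $x_{13}x_{24}-x_{14}x_{23}$. Its highest weight is $(1,1,-1,-1)$.

\begin{definition}
Let $\cY$ be the scheme of triples $(\beta,\mu,\rho)$, where $\rho:Z\to M_4$ is linear, $\rho(e)=1$ and $\rho(F)\subset\g$, such that the multiplication is associative, $\rho$ is multiplicative, and
\begin{equation}\label{pencil}
\mu\wedge(f\circ\rho|_F)=0\ \text{ in }\textstyle\bigwedge^3W\qquad\text{for all }f\in\cQ.
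\end{equation}
\end{definition}

As before, a triple is called regular if it makes $Z$ isomorphic to $K^4$ and $\rho$ is an injective homomorphism.

\begin{lemma}\label{key}
1) Every regular triple lies in $\cY$.

2) An element of $K[\cY]$ which vanishes at all regular triples is zero.
\end{lemma}

We need the equations \eqref{pencil} in a $GL(Z)$-equivariant form. View $M\otimes W$ as a submodule of $\Hom(F^{\otimes4},F)$. Choose a $GL(F)$-endomorphism $p$ of the latter space whose kernel meets $M\otimes W$ in the kernel of $\mu\otimes q\mapsto\mu\wedge q$. By the first fundamental theorem, $p$ is built from permutations of the arguments, partial traces and tensoring with $\id_F$.

On $\cZ_d$ let $\pi=\id_Z-\frac14e\otimes\tau$. In the expression $p(\mu\otimes q)$, replace $\mu$ by $\pi\circ m\circ(\pi\otimes\pi)$, the form $q$ by $f\circ\rho$, and $\id_F$ by $\pi$. This gives $GL(Z)$-equivariant morphisms
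$$T_f:\cZ_d\to\Hom(Z^{\otimes4},Z),\qquad f\in\cQ,$$
which depend linearly and $G$-equivariantly on $f$ and do not involve the $z_i$. When the unit and the trace are fixed as above, the equations $T_f=0$ are equivalent to \eqref{pencil}. Let $\mathfrak a\subset K[\cZ_3]$ be the ideal generated by the coordinates of all $T_f$.

\begin{lemma}\label{noinv}
The ideal $\mathfrak a$ contains no non-zero $GL(Z)$-invariant.
\end{lemma}

\begin{proof}
The invariants in $\mathfrak a$ are spanned by contractions of the $T_f$ against graphs with free ends. In such a contraction, the output of $T_f$ either enters a linear form that factors through $\rho$, or is multiplied by a monomial and returned to one of the four inputs. So it suffices to prove that the following functions vanish on $\cZ_4$: the entries of $\rho(T_f(z_1,z_2,z_3,z_4))$, and the trace of $y\mapsto z_4\,T_f(z_1,z_2,z_3,y)$, with $y$ in any of the four positions.

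These are $GL(Z)$-invariants of degree four in the $z_i$, and they span quotients of the $G$-modules $\cQ\otimes M_4^*$ and $\cQ$. A highest weight of these modules differs from $(1,1,-1,-1)$ by a root or by zero, so it is small or equal to $\kappa$. By Proposition \ref{inv}, a highest weight vector in one of these spans comes from a highest weight vector in $R_4$ of the same weight and of degree four. That vector vanishes on $P^4$ by Lemma \ref{key} 1). It is zero by Lemmas \ref{small} and \ref{kappa}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Since $P^3$ is irreducible, it is enough to show that an element $h\in R_3$ vanishing on $P^3$ is zero. Let $h'$ be its pullback to $\cZ_3$, and let $\cZ'\subset\cZ_3$ be defined by $\mathfrak a$. The pair $(e,\tau)$ maps $\cZ'$ equivariantly to
$$\{(e,\tau)\in Z\times Z^*\mid\tau(e)=4\}=GL(Z)/GL(F),$$
with fibre $\cY\times Z^3$. Hence $\cZ'=GL(Z)\times^{GL(F)}(\cY\times Z^3)$. By Lemma \ref{key} 2), $h'$ restricts to zero on the fibre. Being invariant, it is zero on $\cZ'$, that is, $h'\in\mathfrak a$. Lemma \ref{noinv} gives $h'=0$, and Proposition \ref{inv} gives $h=0$.
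\end{proof}

\section{Proof of Lemma \ref{key}}

The proof compares $\cY$ with the cones over two Grassmannians. We use the standard facts that the Pl\"ucker quadrics generate the ideal of the cone over a Grassmannian, and that this cone is Cohen--Macaulay \cite{Ho}. The appearance of $\Gr(2,6)$ in the study of quartic algebras is well known (\cite{WY}, \cite{Ka}, \cite{Bh}, \cite{DS}); we prove the version that we need.

\begin{lemma}\label{quartic}
1) If $Z\cong K^4$, then $\mu$ spans $\bigwedge^2\Pi$ for a plane $\Pi\subset W$. Moreover $f\circ\rho|_F\in\Pi$ for every $f\in\cQ$ and every injective unital homomorphism $\rho:Z\to M_4$.

2) The associativity equations express $\beta$ as a polynomial in $\mu$, and the ideal which they generate contains the coordinates of $\mu\wedge\mu$.

3) The tensors $\mu$ with $Z\cong K^4$ are dense in the cone over $\Gr(2,W)$.
\end{lemma}

\begin{proof}
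1) Take $Z=K^4$. As a module for the symmetric group $\mathfrak S_4$, the space $W$ is the sum of the trivial module, $F$, and the two-dimensional irreducible module $\Pi$. The sign character occurs exactly once in $\bigwedge^2W$, namely as $\bigwedge^2\Pi$. As $GL(F)$-modules $M\cong\bigwedge^2W\otimes\det F$, and $\mu$ is a non-zero $\mathfrak S_4$-invariant. So $\mu$ spans $\bigwedge^2\Pi$.

The forms $\sum_{i<j}c_{ij}y_iy_j$ on $K^4$ which are invariant under translation by multiples of $(1,1,1,1)$ make up a two-dimensional submodule of $W$, which must be $\Pi$. Let $b_1,\dots,b_4$ be the second corners of the images under $\rho$ of the primitive idempotents. They have rank at most one and sum zero, so $\det(\sum y_ib_i)$ lies in $\Pi$. This proves the assertion for the generator of $\cQ$. Conjugating $\rho$ gives it for all $f$.

2), 3) The $F$-component of $(xy)z=(zy)x$ reads
$$\mu(\mu(x,y),z)-\mu(\mu(z,y),x)=\beta(z,y)x-\beta(x,y)z.$$
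Let $u_1,u_2,u_3$ be a basis of $F$. Taking for $x,z$ two different basis vectors expresses $\beta$ in terms of $\mu$. So for $Z\cong K^4$ the stabilizer of $\mu$ in $GL(F)$ is finite. Its orbit has dimension $9$ and lies in the $9$-dimensional cone over $\Gr(2,W)$. This proves 3).

For $x=y=u_1$ and $z=u_2$, the coefficient of $u_3$ in the displayed equation is a quadric on $M$. It is not zero, as one sees by taking $\mu(u_1,u_1)=u_2$, $\mu(u_2,u_2)=u_3$ and all other values zero. By 3), it is a linear combination of Pl\"ucker quadrics. These span an irreducible $GL(F)$-module, because $\bigwedge^4W$ is dual to $\bigwedge^2W$ up to a character. So all of them lie in the associativity ideal.
\end{proof}

\begin{lemma}\label{pfaff}
Let $\cX\subset M\times\Hom(F,\g_1)$ be the scheme of pairs $(\mu,B)$ with
$$\mu\wedge\mu=0,\qquad\mu\wedge q=0,\qquad\text{where }q=\det\circ B\in W.$$
Then $\cX$ is reduced and irreducible of dimension $17$.
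\end{lemma}

\begin{proof}
Where $q\ne0$, the second equation is linear in $\mu$ of constant rank. It says that $\mu\in q\wedge W$, and it implies the first. So this open part of $\cX$ is a vector bundle of rank $5$ over an open subset of a $12$-dimensional affine space. Where $q=0$, the image of $B$ lies in an isotropic plane of $\g_1$. Such $B$ depend on $1+6$ parameters, so this part has dimension $7+9=16$. Thus $\cX$ has codimension $10$ in an affine space of dimension $27$.

Adjoin a vector $w_0$ to $W$. The two equations together say that the element $\mu+q\wedge w_0$ of $\bigwedge^2(W\oplus Kw_0)$ has square zero. So $\cX$ is the inverse image of the cone over $\Gr(2,7)$, which is Cohen--Macaulay of codimension $10$. Under a morphism of affine spaces, the inverse image of a Cohen--Macaulay subscheme is Cohen--Macaulay provided that the codimension is preserved (see \cite[Section 3]{BV}). Hence all associated primes of $\cX$ have dimension $17$, and the lemma follows from the first paragraph.
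\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Part 1) follows from Lemma \ref{quartic} 1). For 2), choose a basis of $F$, so that $\rho|_F$ becomes a point of $\g^3$. By Lemma \ref{quartic} 2), $K[\cY]$ is a quotient of $K[M]\otimes K[\g^3]$ in which $\mu\wedge\mu=0$. The relation
$$\rho(x)\rho(y)=\beta(x,y)+\rho(\mu(x,y))$$
lowers the degree in $\rho$. By induction on this degree, $K[M]\otimes H$ maps onto $K[\cY]$, where $H$ is as in Lemma \ref{corner}.

The functions vanishing at all regular triples form a $G$-module. Let $h$ be a highest weight vector in it. By Lemma \ref{corner}, for some $a$ it is represented by a polynomial $\tilde h$ in $\mu$ and the $a$-th corner $B$ of $\rho|_F$. We show that $h=0$.

\emph{Case $a=1$ or $3$.} The two cases are exchanged by reflection in the antidiagonal, so take $a=1$. Fix a multiplication with $Z\cong K^4$ and any isomorphism $B:F\to K^3$. Identify $Z$ with the space of row vectors by $e\mapsto(1,0,0,0)$ and $x\mapsto(0,B(x))$. The regular representation of $Z$ is then an injective homomorphism $\rho$ with first corner $B$. By Lemma \ref{quartic} 3), $\tilde h$ vanishes whenever $\mu\wedge\mu=0$. So it lies in the ideal generated by the Pl\"ucker quadrics, and $h=0$.

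\emph{Case $a=2$.} The map $(\beta,\mu,\rho)\mapsto(\mu,B)$ is a morphism $\cY\to\cX$. By Lemma \ref{pfaff}, it suffices to show that the image of the set of regular triples has dimension $17$.

Fix an identification $Z=K^4$. Take a $2\times4$ matrix $v$ and a $4\times2$ matrix $\xi$, both of rank two, with $v\xi=0$. Such pairs depend on $8+4$ parameters. Choose $v'$ with $v'\xi=1$, and let $g$ be the invertible matrix with row blocks $v,v'$. Then $\xi$ consists of the last two columns of $g^{-1}$. So the second corner of $gE_{ii}g^{-1}$ is the product $v_i\xi_i$ of the $i$-th column of $v$ and the $i$-th row of $\xi$. For a general pair, these four products determine $(v,\xi)$ up to four scalars. They are equivalent to the corner $B$ of the homomorphism sending the $i$-th idempotent to $gE_{ii}g^{-1}$. Thus $B$ depends on $8$ parameters for each $\mu$, and $\mu$ depends on $9$, as required.
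\end{proof}

\section{Proof of Theorem \ref{thmC} and Corollaries \ref{corA}, \ref{corB}}

What remains is to treat the $GL_d$-types with four rows. Let $V_\lambda$ be the irreducible $G$-module of highest weight $\lambda$, and let $\theta=\varepsilon_1-\varepsilon_4$. For $j\ge0$, let $U_j\subset R^0_{4+j}$ be the space of multilinear elements that are alternating in $X_1,\dots,X_4$. By Lemma \ref{kostant}, the evaluation map $\bigwedge^4\g^*\otimes(\g^*)^{\otimes j}\to U_j$ factors through a surjection
$$\eta_j:V_\delta\otimes(\g^*)^{\otimes j}\to U_j,$$
where $V_\delta$ is the summand of $\bigwedge^4\g^*$ generated by $\Delta$.

\begin{lemma}\label{four}
Every highest weight vector in $U_j$ has defect zero.
\end{lemma}

\begin{proof}
\emph{Step 1.} We claim that $\eta_1$ kills every constituent other than $V_{\delta+\theta}$. The highest weight of such a constituent differs from $\delta$ by a root or by zero. By dominance, it either has defect one, or equals $\kappa=\delta+\varepsilon_3-\varepsilon_2$ and occurs only once.

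All elements of $U_1$ vanish on $P^5$, since a Cartan subalgebra of $\g$ has dimension three. So Lemma \ref{PS} 2) and Lemma \ref{defect} dispose of the case of defect one. For $\kappa$, let $\{f_a\}$ and $\{f^a\}$ be bases of $\g^*$ that are dual for the trace form. Then $\sum_a(f_a\wedge\omega)\otimes f^a$ is a highest weight vector of weight $\kappa$. Its projection to $V_\delta\otimes\g^*$ is non-zero, because $x_{23}\wedge\omega=\Delta$. Its image in $U_1$ is zero by \eqref{id3}.

\emph{Step 2.} Let $\Omega_i$ be the split Casimir operator acting on $V_\delta$ and the $i$-th factor $\g^*$. For $j=1$ it acts by a scalar on each constituent, and by $(\delta,\theta)=4$ on $V_{\delta+\theta}$. By Step 1, $\eta_j$ kills the image of each $\Omega_i-4$, and hence the image of $\sum_i\Omega_i-4j$.

Let $V_\nu$ be a constituent of $(\g^*)^{\otimes j}$. On a constituent $V_\lambda$ of $V_\delta\otimes V_\nu$, the operator $\sum_i\Omega_i$ acts by a scalar that is at most $(\delta,\nu)$, with equality only for $\lambda=\delta+\nu$. Moreover $(\delta,\nu)=4|\nu|_2\le4j$. So $V_\lambda$ can survive in $U_j$ only if $\lambda=\delta+\nu$ and $|\nu|_2=j$. In that case $|\lambda|_2=4+j$.
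\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
By Lemma \ref{pad} we may assume that $n=4$, and it suffices to prove that $\n_d=0$ for all $d$. Otherwise some $\n_d$ contains an irreducible $GL_d$-module, indexed by a partition $\sigma$. Theorem \ref{thmB} and Lemma \ref{PS} give $\n_3=0$, so $\sigma$ has at least four rows. Write $|\sigma|=4+j$.

By polarization, the multilinear part of $\n_{4+j}$ contains the Specht module of shape $\sigma$, and hence a non-zero element alternating in $X_1,\dots,X_4$. So the $G$-module $U_j\cap\n_{4+j}$ contains a highest weight vector. By Lemma \ref{four}, this is a non-zero polynomial in the $B_i$. It cannot vanish on $\g_1^{4+j}\subset\Sigma^{4+j}$, a contradiction.
\end{proof}

Corollary \ref{corA} follows from Theorems \ref{thmJS}, \ref{thmA} and \ref{thmC}.

\begin{proof}[Proof of Corollary \ref{corB}]
The completed local ring of $\Quot_n(\mathcal E)$ at a quotient depends only on the completions of that quotient at the points of its support. Reducedness can be tested on completions, so we may take $\mathcal E$ to be the trivial bundle on affine $d$-space. The open subscheme of $C_n^d\times(K^n)^r$ on which the $r$ vectors generate $K^n$ as a module is a principal $GL_n$-bundle over $\Quot_n(\mathcal E)$ (see \cite{JS}). Hence $\Quot_n(\mathcal E)$ is reduced if and only if $C_n^d$ is reduced at every module generated by $r$ elements. This gives 1).

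For 2), transpose the point in Proposition \ref{point}. We obtain a non-reduced point $(E_{31},0,0,E_{42},E_{52},0,\dots,0)$ of $C_5^d$, whose module is generated by the first two basis vectors. Adding simple modules supported at new points does not increase the number of generators, and Lemma \ref{pad} completes the proof.
\end{proof}

\begin{remark}
The equality $\n_d=0$ says that the commutator ideal of $4\times4$ matrices is the intersection of the prime ideals of $P^d$ and $\Sigma^d$. Our proof uses complete reducibility throughout, and we do not know whether Theorems \ref{thmB} and \ref{thmC} hold in every characteristic. Nor do we claim that the bound $d\ge5$ in Theorem \ref{thmA} is optimal. In characteristic zero, our results and Theorem \ref{thmJS} decide the reducedness of $C_n^d$ for all $d\ge4$, except for quadruples of matrices of size $5$, $6$ or $7$.
\end{remark}

\end{document}
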